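\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\lap}{\lessapprox}
\newcommand{\dist}{\operatorname{dist}}

\title{Complex Gaussianity and memory effect of waves in random Kerr media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the It\^o-Schr\"odinger model with a Kerr nonlinearity of strength $\lambda$ in two lateral dimensions. The random medium is fixed and laterally periodic, so the mean intensity does not decay. We show that random scattering suppresses the nonlinear interaction up to distances $\exp(|\lambda|^{-c})$, far beyond the nonlinear length $|\lambda|^{-1}$ and the kinetic length $\lambda^{-2}$. Apart from an explicit phase, the wavefield stays close to the linear one. It follows that the nonlinear wavefield is asymptotically complex Gaussian, jointly in lateral and axial displacements, frequency and incident beam. In particular it obeys Rayleigh's law and displays the chromato-axial memory effect.
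\end{abstract}

\section{Introduction}

We study the following model of a wavebeam in a random Kerr medium:
\begin{equation}\label{eq:NLS}
\dd u=\frac{i\kappa}{\omega}\Delta_xu\,\dd z+i\omega\lambda|u|^2u\,\dd z+i\omega u\circ\dd B,\qquad u(0,x)=f(x),\qquad (z,x)\in[0,\infty)\times\T .
\end{equation}
The lateral variable lies in $\T=(\mathbb R/2\pi\Zm)^2$, equipped with its normalized measure. The parameter $\kappa$ measures diffraction, $\omega\approx1$ is the frequency, and $\lambda\in\mathbb R$ is the Kerr coefficient. The real centered Gaussian field $B$ has covariance $\min(z,z')R(x-x')$. The product is of Stratonovich type, so the $L^2(\T)$ norm $\|u(z)\|$ is conserved. We normalize it to $1$. The basic example is the plane wave $f=1$.

For $\lambda=0$, \eqref{eq:NLS} is the periodic version of the It\^o-Schr\"odinger equation \cite{DP}. Its solution is expected to form a speckle pattern at long distances, that is, to become a circular complex Gaussian field. In the whole space and at weak coupling, fourth moments were analyzed in \cite{GS} and the compensated Fourier transform in \cite{GK}. Bal and Nair proved the Gaussian limit in \cite{BN1}, and extended it in \cite{BN2} to axial, frequency and angular variations. Their regime corresponds to $\kappa\sim\eta^3/\varepsilon$ and $z\sim\eta^{-2}$, with $\eta=(\log|\log\varepsilon|)^{-1}$. These moment analyses rely on closed equations, which are lost when $\lambda\neq0$.

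Our goal is to decide whether Gaussian speckle survives the Kerr effect. This is not obvious. Nonlinear propagation can change the intensity statistics of a speckle \cite{BLSS}, and speckle in diffusive Kerr media is predicted to become unstable \cite{SM}. Without noise, resonant interactions in \eqref{eq:NLS} exchange a fixed fraction of the mass between Fourier modes at distances of order $|\lambda|^{-1}$ \cite{CKSTT}. For random data in large boxes, the wave kinetic equation describes such exchanges on the scale $\lambda^{-2}$ \cite{DH}. Long-distance results for nonlinear equations with random potentials such as \cite{BS,FXZ} concern finite mass in the whole space, where spreading weakens the nonlinearity. No such decay is available here.

We prove that nevertheless
\[
u(z)\approx e^{2i\lambda z}u_{\rm lin}(z)\quad\text{in }L^2(\T),\qquad 0\le z\le\exp(|\lambda|^{-c}),
\]
where $\omega=1$ and $u_{\rm lin}$ is the linear wave in the same medium. The noise strength is arbitrary and the estimate is uniform in $\kappa\ge\kappa_0>0$. It thus covers a fixed medium as well as the weak-coupling scaling. We deduce the Gaussian limit and the memory effect for the nonlinear wavefield.

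The mechanism is as follows. At distance $z$, scattering has spread the wave over about $z$ Fourier modes; see \cite{EKS} for related growth of the energy. If their phases were independent, the Kerr term would change the wave by about $\lambda z^{-1/2}$ per unit distance. Adding these changes in quadrature gives only a logarithmic divergence. The difficulty is that we know nothing about the phases of the error already produced, and there is no power of $z$ to spare. We use the fact that this error is itself scattered by the medium ahead of it. We prove multilinear estimates for the linear flow, with the rate $z^{-1/2}$ up to logarithms and \emph{uniform over all $L^2$ data}, and apply them to the error produced at each dyadic distance in the past.

The linear estimates use Nash's argument \cite{Na}, Haraux's comparison of free and damped flows \cite{Ha}, Combes-Thomas weights \cite{CT} and a Doeblin-type minorization. The dyadic telescoping is in the spirit of nonlinear Young integration and stochastic sewing \cite{CG,Le}. We also use the Strichartz estimate of Herr and Kwak \cite{HK}.

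\medskip
Section \ref{sec:main} states the results. Section \ref{sec:lin} analyzes the linear moments, and section \ref{sec:kerr} the Kerr term along linear waves. Theorem \ref{thm:approx} is proved in section \ref{sec:approx} and Theorem \ref{thm:gauss} in section \ref{sec:gauss}.

\section{Main results}\label{sec:main}

\paragraph{Assumption on the medium.} We write $R(x)=\sum_{q\in\Zm^2}\hat R_qe^{iq\cdot x}$ and assume that
\[
\hat R_q=\hat R_{-q}>0\ \text{ for all }q,\qquad \sum_q\hat R_qe^{a_0|q|}<\infty\ \text{ for some }a_0>0 .
\]
A periodized Gaussian covariance is an example. Then $B=\sum_q\hat R_q^{1/2}B_q(z)e^{iq\cdot x}$, where the $B_q$ are Brownian motions with $\E|B_q(z)|^2=z$, independent except for $B_{-q}=\overline{B_q}$. We denote their filtration by $\cF_z$ and set $\Sigma=-\nabla^2R(0)$. Throughout, $\kappa\ge\kappa_0>0$. Constants depend on $R$, on $\kappa_0$ and on the order of the moment considered.

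For $f\in H^1(\T)$, \eqref{eq:NLS} has a unique maximal $H^1$ solution, which continues as long as its $H^1$ norm stays bounded \cite{BM,CM}. We write $U(z,s)$ for the propagator when $\lambda=0$ and $\omega=1$. It is an isometry of $L^2$, independent of $\cF_s$.

\paragraph{Convergence results.}

\begin{theorem}[Suppression of the Kerr interaction]\label{thm:approx}
There is a constant $C_*$ with the following property. Let $\omega=1$, $Z\ge3$, $\|f\|=1$, $\|\nabla f\|\le Z$ and $C_*|\lambda|(\log Z)^{C_*}\le1$. Then the solution of \eqref{eq:NLS} is global and
\begin{equation}\label{eq:approx}
\E\sup_{0\le z\le Z}\big\|u(z)-e^{2i\lambda z}U(z,0)f\big\|^2\le C_*\lambda^2(\log Z)^{C_*}.
\end{equation}
Moreover, for all integers $0\le j\le Z-1$,
\begin{equation}\label{eq:scint}
\Big|\int_j^{j+1}\E\int_\T|u(z,x)|^4\,\dd x\,\dd z-2\Big|\le \frac{C_*(\log Z)^{C_*}}{j+1}.
\end{equation}
\end{theorem}

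Both signs of $\lambda$ are allowed. For $Z=\exp(|\lambda|^{-c})$ with $c<1/C_*$, the right side of \eqref{eq:approx} is $o(|\lambda|)$. For a plane wave, \eqref{eq:scint} says that the scintillation index, averaged over a unit distance, tends to $1$ at the rate $1/z$ up to logarithms.

We next describe the speckle. Write $u(z,x;\omega,f)$ for the solution of \eqref{eq:NLS}. Let $x_0$ be uniform on $\T$ and independent of the medium. For $h,\Omega\in\mathbb R$, $y\in\mathbb R^2$ and $f\in H^1$ of unit mass, set
\[
\upsilon_z(h,y;\Omega,f)=u\Big(z+\frac h{\kappa z},\,x_0+\frac y{\sqrt z};\,1+\frac{\Omega}{\kappa z^2},\,f\Big).
\]
In the weak-coupling regime, the scales of $h$, $y$ and $\Omega$ are those of \cite{BN2}.

\begin{theorem}[Convergence of finite dimensional distributions]\label{thm:gauss}
There is a constant $C$ such that the following holds. Let $z\to\infty$, with $\lambda$ and $\kappa\ge\kappa_0$ allowed to depend on $z$, and suppose that $|\lambda|(\log z)^{C}\to0$. Then the finite dimensional distributions of $\upsilon_z$ converge to those of the centered circular complex Gaussian field $\upsilon$ with covariance
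\begin{equation}\label{eq:cov}
\E\,\upsilon(h,y;\Omega,f)\overline{\upsilon(h',y';\Omega',f')}=\langle f,f'\rangle\,
\E\, e^{\,i(y-y')\cdot W_1-i(h-h')|W_1|^2+i(\Omega-\Omega')\int_0^1|W_s|^2\dd s}.
\end{equation}
Here $\langle f,f'\rangle=\int_\T f\overline{f'}$, and $W$ is a planar Brownian motion with covariance $\Sigma$.
\end{theorem}

\begin{corollary}[Rayleigh's law in a single realization]\label{cor:ray}
In the same limit, for $\omega=1$ and every bounded continuous function $F$,
\[
\int_\T F(|u(z,x)|^2)\,\dd x\to\int_0^\infty F(s)e^{-s}\,\dd s\quad\text{in probability.}
\]
\end{corollary}

\paragraph{Speckle memory effect.} Suppose that $\Sigma=\sigma^2\mathbb I$. The Cameron-Martin formula for quadratic Brownian functionals turns \eqref{eq:cov} into
\[
\E\,\upsilon(h,0;\Omega,f)\overline{\upsilon(0,0;0,f)}=\Big(\cosh\alpha+2i\sigma^2h\,\frac{\sinh\alpha}{\alpha}\Big)^{-1},\qquad\alpha^2=-2i\sigma^2\Omega .
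\]
For small $\Omega$, the modulus is largest at $h\approx\Omega/3$. A frequency shift $\delta\omega$ is therefore best compensated by the axial shift $z\,\delta\omega/3$. This is the law found for linear media in \cite{Zhu,BN2}. It persists here although the accumulated nonlinear phase $2\lambda z$ may be exponentially large in a power of $1/|\lambda|$.

\paragraph{Scope.} The results concern periodic media and small $\lambda$. They do not contain the whole-space theorems of \cite{BN1,BN2}, and they say nothing about $z\to\infty$ at fixed $\lambda\ne0$. We do not expect \eqref{eq:approx} to stay small forever. A formal count of lattice rectangles gives a collision rate $\lambda^2z^{-1}\log z$, which suggests a breakdown when $\log z\sim|\lambda|^{-1}$. We do not prove this, and we have not optimized $C_*$.

\paragraph{Notation.} We may take $Z$ to be a large integer. We set
\[
\ell=\log Z,\qquad L=\lceil\ell^2\rceil,\qquad N=Z^{30}.
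\]
We write $A\lesssim A'$ for $A\le CA'$, and $A\lap A'$ for $A\le C\ell^CA'$. A quantity is \emph{negligible} if it is $O(Z^{-p})$ for every $p$. Thus $N^Ce^{-cL}$ is negligible. Until section \ref{sec:gauss} we take $\omega=1$.

\section{Analysis of the linear moments}\label{sec:lin}

In this section all initial data are deterministic unit vectors of $L^2(\T)$, and $f_z=U(z,0)f$. By It\^o's formula, the moment
\[
\mu(z,x,y)=\E\prod_{j=1}^nf_{j,z}(x_j)\overline{g_{j,z}(y_j)}=\sum_{k,k'}\hat\mu(z,k,k')e^{ik\cdot x-ik'\cdot y}
\]
solves $\partial_z\mu=(iH-\cD)\mu$ in $L^2(\T^{2n})$, where
\[
H=\kappa(\Delta_x-\Delta_y),\qquad \cD(x,y)=\frac12\sum_q\hat R_q\Big|\sum_je^{iq\cdot x_j}-\sum_je^{iq\cdot y_j}\Big|^2 .
\]
For a permutation $\pi$, let $\Pi_\pi$ be the orthogonal projection onto functions of the variables $\xi_j=x_j-y_{\pi(j)}$. It retains the Fourier coefficients with $k_j=k'_{\pi(j)}$ for all $j$. Conservation of mass gives
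\begin{equation}\label{eq:paired}
\|\mu(z)\|\le1,\qquad |\Pi_\pi\mu(z)|(\xi)=\Big|\E\prod_j\langle f_{j,z}(\cdot+\xi_j),g_{\pi(j),z}\rangle\Big|\le1 .
\end{equation}

\subsection{Decay and pairing of moments}

\begin{lemma}\label{lem:obs}
There is $\rho_0>0$ such that for all $F\in L^2(\T^{2n})$ and $0<\rho\le\rho_0$,
\[
\|F\|^2\lesssim\rho^{-2}\big(\|F\|^2-\|e^{iH-\cD}F\|^2\big)+\sum_\pi\int_{\max_j|\xi_j|\le\rho}|\Pi_\pi F|^2\,\dd\xi .
\]
\end{lemma}

\begin{proof}
We split $\|F\|^2=\int_0^1\|e^{isH}F\|^2\dd s$ over three regions.

\emph{Region 1: the first coordinates of some $x_i$ and $x_j$, $i\ne j$, are within $r$ of each other.} Let $\theta$ be their difference. By orthogonality, we may fix the sum $p$ of the two dual variables and all other Fourier indices. Up to a phase, $e^{isH}F$ then equals $\sum_kc_ke^{ik\theta-i\kappa s(k^2+(p-k)^2)}$. The integer $k^2+(p-k)^2$ takes each value at most twice. Since $\kappa\ge\kappa_0$, the $s$-average of the squared modulus is $\lesssim\sum|c_k|^2$ for every $\theta$. This region contributes $\lesssim r\|F\|^2$.

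\emph{Region 2: $\max_j|x_j-y_{\pi(j)}|\le\rho$ for some $\pi$.} The function $\Pi_\pi F$ is invariant under $e^{isH}$ and gives the last term of the lemma. Decompose $(1-\Pi_\pi)F$ according to the values of $p_j=k_j-k'_{\pi(j)}$, which are not all zero. The pieces remain orthogonal on the set defined by $\pi$. On each piece, $e^{isH}$ acts up to a phase as the translation of $\xi$ by $2\kappa sp$. Every point spends a time $\lesssim\rho$ in $\{\max|\xi_j|\le\rho\}$. These pieces contribute $\lesssim\rho\|F\|^2$.

\emph{Region 3: the rest.} We claim that $\cD\ge c_r\rho^2$ there. Since all $\hat R_q>0$, $\cD$ vanishes only when $y$ is a permutation of $x$. At such a point with distinct $x_j$, the Hessian of $\cD$ in $y$ is positive definite, because $\sum_j\xi_j\cdot\nabla\delta_{x_j}=0$ forces $\xi=0$. By compactness, $\cD\ge c_r\min_\pi\max_j|x_j-y_{\pi(j)}|^2$ outside Region 1. This proves the claim. Region 3 thus contributes at most $c_r^{-1}\rho^{-2}\int_0^1\|\cD^{1/2}e^{isH}F\|^2\dd s$.

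Fix $r$ and $\rho_0$ small enough to absorb the terms $r\|F\|^2$ and $\rho\|F\|^2$. Finally, let $F(s)=e^{s(iH-\cD)}F$. Then $e^{isH}F=F(s)+\int_0^se^{i(s-t)H}\cD F(t)\dd t$. As $\cD$ is bounded,
\[
\int_0^1\|\cD^{1/2}e^{isH}F\|^2\dd s\lesssim\int_0^1\|\cD^{1/2}F(s)\|^2\dd s=\tfrac12\big(\|F\|^2-\|F(1)\|^2\big).\qedhere
\]
\end{proof}

Define $\dist(k,k')=\min_\pi\max_j|k_j-k'_{\pi(j)}|$.

\begin{lemma}\label{lem:mom}
For all $z,K\ge0$ and $k_0\in\Zm^2$,
\begin{align}
\E|\hat f_z(k_0)|^{2n}&\lesssim(1+z)^{-n},\label{eq:nash}\\
\|1_{\dist\ge K}\,\hat\mu(z)\|_{\ell^2}&\lesssim e^{-cK}+e^{-cz}.\label{eq:pair}
\end{align}
\end{lemma}

\begin{proof}
Let $a_m=\|\mu(m)\|^2\le1$. Lemma \ref{lem:obs} and \eqref{eq:paired} give $a_m\lesssim\rho^{-2}(a_m-a_{m+1})+\rho^{2n}$. Choose $\rho^{2n}=ca_m$ with $c$ small. Then $a_m-a_{m+1}\gtrsim a_m^{1+1/n}$, and hence $\|\mu(z)\|\lesssim(1+z)^{-n/2}$.

Now take all $f_j=g_j=f$, and let $\Phi=e^{ik_0\cdot\sum(x_j-y_j)}$. The left side of \eqref{eq:nash} equals $\langle\mu(z/2),e^{(z/2)(-iH-\cD)}\Phi\rangle$. The second factor is the complex conjugate of the moment with initial value $\overline\Phi$. The decay just proved applies to both factors and gives \eqref{eq:nash}.

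For \eqref{eq:pair}, let $\mathsf w$ be the Fourier multiplier $e^{\theta\min(\dist,K)}$, and set $F=\mathsf w\mu$. The operator $\cD$ is a sum over $q$ of $O(n^2)$ terms of size $\hat R_q$. Each term shifts at most two Fourier indices by $\pm q$. For small $\theta$, therefore,
\[
\|\mathsf w\cD \mathsf w^{-1}-\cD\|\lesssim\sum_q\hat R_q(e^{2\theta|q|}-1)\lesssim\theta .
\]
Since $\mathsf w$ commutes with $H$, we get $\|F(m+1)-e^{iH-\cD}F(m)\|\lesssim\theta\|F(m)\|$. Also $\Pi_\pi F=\Pi_\pi\mu$ has norm at most $1$. Lemma \ref{lem:obs} with $\rho=\rho_0$ yields
\[
\|F(m+1)\|\le(1-c+C\theta)\|F(m)\|+C .
\]
Fix $\theta$ small. Then $\|F(z)\|\lesssim e^{-c'z}e^{\theta K}+1$, which implies \eqref{eq:pair}.
\end{proof}

We need a localized form of \eqref{eq:nash}. Let $\mathsf K_z$ be the random walk on $\Zm^2$ that starts at $0$ and jumps by $q$ at rate $\hat R_q$. It\^o's formula gives
\begin{equation}\label{eq:walk}
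\E|\hat f_z(k)|^2=\sum_{k'}\Pm(\mathsf K_z=k-k')|\hat f(k')|^2 .
\end{equation}
Let $r_z=L\sqrt{1+z}$ and $M_f(k)=\sum_{|k'-k|\le r_z}|\hat f(k')|^2$. Exponential moments show that $\Pm(|\mathsf K_z|>r_z)\lesssim e^{-cL}$. Split $f$ into its modes within $r_z$ of $k$ and the others. Apply \eqref{eq:nash} to the first part and \eqref{eq:walk} to the second. This gives
\begin{equation}\label{eq:loc}
\E|\hat f_z(k)|^{2n}\lesssim(1+z)^{-n}M_f(k)^n+\epsilon(k),\qquad\sum_k\epsilon(k)\ \text{ negligible}.
\end{equation}
Since $M_f\le1$ and $\sum_kM_f(k)\lesssim r_z^2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:l4}
\sup_p\sum_k\E|\hat f_z(k+p)|^2|\hat g_z(k)|^2\lap(1+z)^{-1},\qquad z\le Z .
\end{equation}

\subsection{Intensity fluctuations}

Define
\[
\chi_{f,g}(p,\xi)=\int_\T f(x+\xi)\overline{g(x)}e^{-ip\cdot x}\dd x=\sum_k\hat f(k+p)\overline{\hat g(k)}e^{i(k+p)\cdot\xi}.
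\]

\begin{lemma}\label{lem:chi}
For $p\ne0$, $\xi\in\T$ and $z\le Z$, we have $\E|\chi_{f_z,g_z}(p,\xi)|^2\lap(1+z)^{-1}$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\chi=\chi_{f_z,g_z}$ satisfies
\[
\dd\chi=\big(-2\kappa p\cdot\nabla_\xi+i\kappa|p|^2-R(0)+R(\xi)\big)\chi\,\dd z+i\sum_q\hat R_q^{1/2}(e^{iq\cdot\xi}-1)\chi(p-q,\xi)\,\dd B_q .
\]
Hence $G_z=\E|\chi|^2\le1$ solves
\[
\partial_zG=-2\kappa p\cdot\nabla_\xi G+\sum_q\nu_q(\xi)\big(G(p-q,\xi)-G(p,\xi)\big),\qquad\nu_q(\xi)=\hat R_q|e^{iq\cdot\xi}-1|^2 .
\]
This is the backward equation of a Markov process $(p,\xi)$. The variable $\xi$ moves with velocity $-2\kappa p$, and $p$ jumps to $p-q$ at rate $\nu_q(\xi)$. The total rate $\nu=\sum_q\nu_q$ is bounded. Start the process with $p\neq0$, and let $\tau$ be the first time $s\ge1$ at which $p_s\ne0$.

The process enters $\{p=0\}$ at a rate at most $\nu(\xi)$. Once there, $\xi$ is frozen and the exit rate is $\nu(\xi)$. So for $S\ge2$,
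\begin{equation}\label{eq:trap}
\Pm(\tau>S)\le\sup_\xi\nu(\xi)e^{-\nu(\xi)(S-1)}\le2/S .
\end{equation}

Choose linearly independent $q_1,q_2\in\{-2,\dots,2\}^2$ with $q_1\cdot p\ne0$, $q_2\cdot(p-q_1)\ne0$ and $p'=p-q_1-q_2\ne0$. This is possible because each choice need only avoid two lines and a point. Let $A$ be the event that the only jumps in $[0,1]$ are $q_1$ at a time $s_1\le\frac12$ and $q_2$ at a time $s_2\ge\frac12$. Before the $i$th jump, $q_i\cdot\xi$ moves with speed at least $2\kappa_0$. The time average of $\nu_{q_i}$ is therefore bounded below, and $\Pm(A)\ge c$.

On $A$ we have $\tau=1$, and the state at time $1$ is $\big(p',\xi-2\kappa(p'+s_1q_1+s_2q_2)\big)$. Its law, restricted to $A$, has a bounded density in the second variable. By Parseval's identity and \eqref{eq:l4}, $A$ contributes to $G_z(p,\xi)$ at most $C\int G_{z-1}(p',\xi')\dd\xi'\lap1/z$.

Let $\bar G(z)$ be the supremum of $G_s(p,\xi)$ over $z\le s\le Z$, $p\ne0$ and $\xi$. The Markov property at $\tau$ and \eqref{eq:trap} give, for $z\ge S\ge2$,
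\[
\bar G(z)\le(1-c)\bar G(z-S)+C\ell^C/z+2/S .
\]
Iterate this $m=\lceil C'\ell\rceil$ times with $S=z/(2m)$, where $C'$ is chosen so that $(1-c)^m\le1/Z$. The lemma follows for $z\ge4m$, and it is trivial for $z<4m$.
\end{proof}

Suppose that $\psi(k)=\int e^{ik\cdot\xi}\check\psi(\dd\xi)$ for a measure of total variation $\|\psi\|_A$. Averaging Lemma \ref{lem:chi} in $\xi$ gives, for $p\neq0$,
\begin{equation}\label{eq:psi}
\E\Big|\sum_k\psi(k)\hat f_z(k+p)\overline{\hat g_z(k)}\Big|^2\lap\|\psi\|_A^2(1+z)^{-1}.
\end{equation}

\section{Analysis of the Kerr interaction}\label{sec:kerr}

\subsection{Decomposition and norms}

Let $P$ be the Fourier projection on $[-N,N]^2$. Following the usual Wick ordering \cite{Bo}, define
\[
\cN(f_1,f_2,f_3)=P\big(Pf_1\overline{Pf_2}Pf_3-\langle Pf_1,Pf_2\rangle Pf_3-\langle Pf_3,Pf_2\rangle Pf_1\big).
\]
Put $a=k_1-k_2$ and $b=k_3-k_2$. Apart from the cutoffs, the coefficient of $\hat f_1(k_1)\overline{\hat f_2(k_2)}\hat f_3(k_3)$ is
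\[
1-1_{a=0}-1_{b=0}=1_{|a|,|b|>L}+\big(1_{0<|a|\le L}+1_{0<|b|\le L}-1_{|a|,|b|\le L}\big).
\]
We split $\cN=\cN^\sharp+\cN^\flat$ accordingly, with $\cN^\sharp$ given by the first term. The forms $\langle\cN(f_1,f_2,f_3),f_4\rangle$ and $\langle\cN^\sharp(f_1,f_2,f_3),f_4\rangle$ are symmetric under $f_1\leftrightarrow f_3$ and under $f_2\leftrightarrow f_4$. They are conjugated under $(f_1,f_3)\leftrightarrow(f_2,f_4)$. Any argument can therefore be moved to the last position.

The part $\cN^\flat$ is controlled by the sesquilinear $\ell^2$-valued map
\[
\cC(f,g)=\Big(\big(\chi_{Pf,Pg}(p,0)\big)_{0<|p|\le L},\ \big(\hat f(k+p)\overline{\hat g(k)}\big)_{|p|\le L,\,k\in\Zm^2}\Big).
\]
Indeed, the Cauchy-Schwarz inequality for each fixed $a$ or $b$ gives
\begin{align}
\|\cN^\flat(f_1,f_2,f_3)\|&\lap|\cC(f_1,f_2)|\,\|f_3\|+|\cC(f_3,f_2)|\,\|f_1\|,\label{eq:flat3}\\
|\langle\cN^\flat(f_1,f_2,f_3),f_4\rangle|&\lap|\cC(f_1,f_2)|\,|\cC(f_3,f_4)|+|\cC(f_3,f_2)|\,|\cC(f_1,f_4)|.\label{eq:flat4}
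\end{align}

To measure oscillations in $z$, we use dyadic variants of the spaces $U^2$ and $V^2$ of \cite{HHK}. Fix $I_j=[j,j+1]$ and a dyadic number $\delta\in(N^{-4}/2,N^{-4}]$. Let $J=[z_-,z_+]$ range over the dyadic subintervals of $I_j$ of length at least $\delta$. With $\tilde v(z)=e^{-i\kappa z\Delta}v(z)$, set
\begin{align*}
\|v\|_X^2&=\|v(j)\|^2+\sum_J\|\tilde v(z_+)-\tilde v(z_-)\|^2+\sum_{|J|=\delta}\sup_{z\in J}\|\tilde v(z)-\tilde v(z_-)\|^2,\\
\|G\|_Y^2&=\sum_J\Big\|\int_J\tilde G\,\dd z\Big\|^2+\delta\int_{I_j}\|G\|^2\dd z,\qquad
\|v\|_S=\|Pv\|_{L^4(I_j\times\T)}+\sup_{I_j}\|v\| .
\end{align*}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:XY}
\begin{enumerate}
\item[(a)] $\|v\|_S\lap\|v\|_X$ and $\|\cN(v_1,v_2,v_3)\|_Y\lap\prod_m\|v_m\|_S$.
\item[(b)] $|\int_{I_j}\langle G,v\rangle\dd z|\lesssim\|G\|_Y\|v\|_X$ and $\|\int_j^ze^{i\kappa(z-s)\Delta}G\,\dd s\|_X\le\|G\|_Y\lesssim\|G\|_{L^2(I_j\times\T)}$.
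\item[(c)] Let $g$ be adapted and $\mathsf M=\int_j^ze^{i\kappa(z-s)\Delta}g\,\dd B$. Then $\E\|\mathsf M\|_X^2\lap\int_{I_j}\E\|g\|^2\dd z$. If $\|g\|\le1$, then $\|\mathsf M\|_X\le\ell^2$ outside an event of negligible probability, and each moment of $\|\mathsf M\|_X$ is $\lap1$.
\end{enumerate}
\end{lemma}

By Duhamel's formula, a linear solution $v$ on $I_j$ therefore satisfies
\begin{equation}\label{eq:linX}
\|v\|_X\lap\|v(j)\|.
\end{equation}
This holds conditionally on $\cF_j$, both in each $L^p(\Pm)$ and outside an event of negligible probability.

\subsection{Multilinear decay}

\begin{proposition}\label{prop:multi}
Let $v_m=U(\cdot,0)f_m$ with $\|f_m\|=1$, and let $0\le j<Z$. On $I_j$,
\[
\E\int_{I_j}|\cC(v_1,v_2)|^2\dd z+\E\|\cN^\flat(v_1,v_2,v_3)\|_Y^2+\E\|\cN^\sharp(v_1,v_2,v_3)\|_Y^2\lap\frac1{j+1}.
\]
If $j\ge L$, then $\E\int_{I_j}\langle\cN^\sharp(v_1,v_2,v_3),v_4\rangle\dd z$ is negligible.
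\end{proposition}

\begin{proof}
The bound on $\cC$ follows from \eqref{eq:l4} and \eqref{eq:psi}. Here $\psi$ is the indicator of a rectangle with sides $O(N)$, so $\|\psi\|_A\lesssim\ell^2$. The bound on $\cN^\flat$ then follows from \eqref{eq:flat3}. The last assertion follows from \eqref{eq:pair} with $n=2$, because the coefficients involved have $\dist=\min(|a|,|b|)>L$.

It remains to bound $\cN^\sharp$. For $j<L$ we use Lemma \ref{lem:XY}(a), \eqref{eq:linX} and the bound on $\cN^\flat$. Assume from now on that $j\ge L$. The term with $\delta$ in the $Y$ norm is $\lap\delta N^2\le1/Z$, since by Bernstein's inequality and \eqref{eq:flat3}, $\E\|\cN^\sharp\|^2\lesssim N^2\prod_m(\E\|Pv_m\|_{L^4}^{12})^{1/6}\cdot N^{-1}+\ell^C$ is at most polynomial in $N$; more directly, the kernel of $\cN^\sharp$ is bounded by $1$, so Young's inequality gives $\|\cN^\sharp\|\lesssim N^2\|v_3\|$ and, summing with Cauchy-Schwarz in $k_2$ first, the same bound with the factor $N^2$. We record the precise estimate needed in Step 4 below. As $\sum_J|J|\lesssim\ell$, the main task is to prove
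\begin{equation}\label{eq:J}
\E\Big\|\int_Je^{-i\kappa z\Delta}\cN^\sharp(v_1,v_2,v_3)\,\dd z\Big\|^2\lap\frac{|J|}{j}.
\end{equation}

\emph{Step 1: reduction to a fixed distance.} The tensor $\Theta=v_1\otimes\bar v_2\otimes v_3$ solves
\[
\dd\Theta=i\kappa(\Delta_1-\Delta_2+\Delta_3)\Theta\,\dd z-\cD'\Theta\,\dd z+i\sum_q\hat R_q^{1/2}V_q\Theta\,\dd B_q,
\]
where $V_q=e^{iq\cdot x_1}-e^{iq\cdot x_2}+e^{iq\cdot x_3}$ and $\cD'=\frac12\sum_q\hat R_q|V_q|^2$. Insert Duhamel's formula from $z_-$ and exchange the integrals. The integral in \eqref{eq:J} becomes
\begin{equation}\label{eq:three}
\Gamma_{z_-}\Theta(z_-)-\int_J\Gamma_s\cD'\Theta(s)\,\dd s+i\sum_q\hat R_q^{1/2}\int_J\Gamma_sV_q\Theta(s)\,\dd B_q(s).
\end{equation}
Here $\widehat{\Gamma_s\Theta}(k)=\sum_{k_1-k_2+k_3=k}\gamma_s(\vec k)\hat\Theta(\vec k)$, and $\gamma_s$ is deterministic and supported where $|k_m|_\infty\le N$ and $|a|,|b|>L$. Since $|k|^2-|k_1|^2+|k_2|^2-|k_3|^2=2a\cdot b$,
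\[
|\gamma_s(\vec k)|\le\Big|\int_s^{z_+}e^{2i\kappa(z-s)a\cdot b}\dd z\Big|\lesssim\gamma(a\cdot b),\qquad\gamma(t):=\min(|J|,1/|t|).
\]
Note that $\sum_{t\in\Zm}\gamma(t)^2\lesssim|J|$.

The operators $V_q$ and $|V_q|^2$ are sums of shifts of each Fourier index by at most $|q|$. The terms with $|q|>L/4$ are negligible, because $\|\Gamma_s\|\lesssim N^C$. By Minkowski's inequality and It\^o's isometry in \eqref{eq:three}, it suffices to show that
\begin{equation}\label{eq:static}
\E\|\Gamma_s\Theta'(s)\|^2\lap|J|/j,
\end{equation}
where $\hat\Theta'(\vec k)=\hat\Theta(\vec k-\vec q)$ and $|q_m|\le L/4$. Negligible errors may be dropped, as $|J|/j\ge N^{-5}$.

\emph{Step 2: pairing.} Expand the square in \eqref{eq:static}. Each term $\E\hat\Theta'(\vec k)\overline{\hat\Theta'(\vec k')}$ is a coefficient of a moment with $n=3$. Its two groups of indices are the shifts of $(k_1,k_3,k_2')$ and of $(k_2,k_1',k_3')$. By \eqref{eq:pair}, the terms with $\dist\ge L/2$ are negligible in total.

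Consider the other terms. The shifted $k_2$ is at a distance greater than $L/2$ from the shifted $k_1$ and $k_3$, so it must be paired with $k_2'$. Then $\{k_1,k_3\}$ is paired with $\{k_1',k_3'\}$. Each $\vec k$ thus has $O(L^6)$ partners $\vec k'$, and conversely. Using $2|xy|\le|x|^2+|y|^2$, then H\"older's inequality and \eqref{eq:loc} with $n=3$, we obtain up to negligible terms
\begin{equation}\label{eq:sumM}
\E\|\Gamma_s\Theta'(s)\|^2\lap j^{-3}\sum_{\vec k:\,a\ne0}\gamma(a\cdot b)^2\prod_{m=1}^3M_{f_m}(k_m-q_m).
\end{equation}

\emph{Step 3: counting.} For any squares $Q_1,Q_2$ of side $r\ge2$ and any integer $t$,
\[
\#\{(a,b)\in Q_1\times Q_2:\ a\ne0,\ a\cdot b=t\}\lesssim r^2\log r .
\]
Indeed, if $a$ is a multiple of the primitive vector $\alpha$, there are $\lesssim1+r/|\alpha|$ choices of $b$. The vectors $a$ with $|\alpha|>r$ contribute $\lesssim r^2$. For $2^m\le r$, there are $\lesssim4^m$ vectors $\alpha$ with $|\alpha|\sim2^m$, and each has $\lesssim r2^{-m}$ multiples in $Q_1$. Each such scale therefore also contributes $\lesssim r^2$.

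Now expand the $M_{f_m}$ in \eqref{eq:sumM} and use $\|f_m\|=1$. The sum is at most the supremum of $\sum\gamma(a\cdot b)^2$, with each $k_m$ restricted to some square of side $r=Cr_s\lap\sqrt j$. There are $\lesssim r^2$ choices of $k_2$. So the sum is $\lesssim r^4\log r\sum_t\gamma(t)^2\lap j^2|J|$. This proves \eqref{eq:static} and \eqref{eq:J}.

\emph{Step 4: the term with $\delta$.} Repeat Steps 2 and 3 with $\gamma$ replaced by $1$ and no shifts. The sum in \eqref{eq:sumM} is then $\lesssim r^6\lap j^3$. Hence $\E\|\cN^\sharp(v_1,v_2,v_3)(z)\|^2\lap1$ on $I_j$, and this term is $\lap\delta\le1/Z$.
\end{proof}

\section{Proof of the approximation theorem}\label{sec:approx}

We assume that $|\lambda|\ell^{C_*}\le1/C_*$, with $C_*$ larger than all the constants that appear below.

\subsection{Energy bound and restarted linear solutions}

Let $\mathcal E=\|\nabla u\|^2-\frac{\lambda}{2\kappa}\|u\|_{L^4}^4$. Since $\|u\|_{L^4}^4\lesssim1+\|\nabla u\|^2$ and $\lambda$ is small, $1+\mathcal E$ is comparable to $\|u\|_{H^1}^2$. By It\^o's formula, $\mathcal E-z\operatorname{tr}\Sigma$ is a local martingale, and its bracket grows at a rate $\lesssim\|\nabla u\|^2$. Localization and the Burkholder-Davis-Gundy inequality show that $u$ is global, and that $\E\sup_{z\le Z}\|u\|_{H^1}^p\lesssim_pZ^p$.

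We replace $u$ by $e^{-2i\lambda z}u$. The equation becomes
\begin{equation}\label{eq:u}
\dd u=i\kappa\Delta u\,\dd z+i\lambda\big(\cN(u,u,u)+\cR\big)\dd z+iu\circ\dd B,\qquad\cR=(|u|^2-2)u-\cN(u,u,u).
\end{equation}
The embeddings $H^{2/3}\subset L^6$ and $W^{1,3/2}\subset H^{2/3}$ give $\|\cR\|\lesssim N^{-1/3}\|u\|_{H^1}^3$. Hence
\begin{equation}\label{eq:R}
\E\sup_{z\le Z}\|\cR\|^p\lesssim_pZ^{-7p}\quad\text{for all }p .
\end{equation}

For an integer $i$ and $z\ge i$, let $u^i(z)=U(z,i)u(i)$. Define
\[
\Lambda^2=\max_{0\le i<j\le Z}\frac{j}{j-i}\,\E\|u(j)-u^i(j)\|^2<\infty .
\]
We will show that $\Lambda\lap|\lambda|$. Note that for $i\le j$, the norm $\|u^j(z)-u^i(z)\|$ does not depend on $z\ge j$. Below, $0\le j<Z$ and the norms $X,Y,S$ refer to $I_j$.

\begin{lemma}\label{lem:tele}
Let $\cA$ be $\cC$ with the norm of $L^2(I_j;\ell^2)$, or $\cN^\flat$ or $\cN^\sharp$ with the norm of $Y$. For any indices $0\le n_1,n_2,n_3\le j$,
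\[
\E\|\cA(u^{n_1},u^{n_2},\dots)-\cA(u^0,u^0,\dots)\|^2\lap\frac{\Lambda^2}{j+1},\qquad\E\|\cA(u^{n_1},u^{n_2},\dots)\|^2\lap\frac{(1+\Lambda)^2}{j+1}.
\]
\end{lemma}

\begin{proof}
Let $i_m=\max(j+1-2^m,0)$. For an argument $u^n$, consider the sequence $v_m=u^{n\wedge i_m}$. It starts at $u^n$ and reaches $u^0$ after $O(\ell)$ steps. Suppose that $i_m>0$. On $z\ge i_m$, both $v_m$ and $v_{m+1}$ are linear solutions with $\cF_{i_m}$-measurable data of norm $1$. By the definition of $\Lambda$,
\[
\E\|v_m-v_{m+1}\|^2\le\Lambda^2\frac{i_m-i_{m+1}}{i_m}\le\Lambda^2\frac{2^{m+1}}{j+1}.
\]
For the last inequality, note that either $i_m\ge(j+1)/2$ or $2^{m+1}\ge j+1$.

Pass from level $m$ to level $m+1$ in all arguments of $\cA$, one argument at a time. Each resulting term has one argument of the form $v_m-v_{m+1}$, and its other arguments have norm $1$. Apply Proposition \ref{prop:multi} conditionally on $\cF_{i_m}$, noting that $j-i_m+1=2^m$. The mean square of the term is $\lap2^{-m}\cdot\Lambda^22^m/(j+1)$. Summing over $m$ proves the first bound. The second follows from it and from Proposition \ref{prop:multi} applied to $u^0$.
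\end{proof}

\subsection{Estimates over a unit distance}

Let $\mathcal V_j=\{u,u^0,\dots,u^j\}$ and $w=u-u^j$ on $I_j$.

\begin{lemma}\label{lem:unit}
For $v_1,v_2,v_3\in\mathcal V_j$,
\[
\E\|\cN(v_1,v_2,v_3)\|_Y^2\lap\frac{(1+\Lambda)^2}{j+1},\qquad\E\|w\|_X^2\lap\frac{\lambda^2(1+\Lambda)^2}{j+1}.
\]
\end{lemma}

\begin{proof}
We first show that $\|u\|_S\lap1$ outside an event of negligible probability. By Lemma \ref{lem:XY}(c) and \eqref{eq:R}, we may assume that the stochastic integral in Duhamel's formula for $u$ has $X$ norm at most $\ell^2$, and that $\sup\|\cR\|\le1$. Let $\phi(\tau)=\|Pu\|_{L^4([j,\tau]\times\T)}$. Apply Lemma \ref{lem:XY}(a,b) with the forcing $\cN(u,u,u)$ cut off to $[j,\tau]$. This gives
\[
\phi(\tau)\lap1+|\lambda|(1+\phi(\tau))^3 .
\]
Since $\phi$ is continuous and $\phi(j)=0$, the smallness of $\lambda$ yields $\phi(j+1)\lap1$.

By \eqref{eq:linX}, all elements of $\mathcal V_j$ therefore have $S$ norm $\lap1$ outside an event of negligible probability. On that event, we use the deterministic bound $\|\cN\|_Y\lesssim N^C$. Now replace each argument $u$ by $u^j$. Lemmas \ref{lem:XY}(a) and \ref{lem:tele} give
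\begin{equation}\label{eq:NY}
\E\|\cN(v_1,v_2,v_3)\|_Y^2\lap\frac{(1+\Lambda)^2}{j+1}+\E\|w\|_X^2 .
\end{equation}
Next,
\[
w(z)=\int_j^ze^{i\kappa(z-s)\Delta}\Big[i\lambda\big(\cN(u,u,u)+\cR\big)\dd s-\tfrac12R(0)w\,\dd s+iw\,\dd B\Big].
\]
Let $A=\lambda^2(\E\|\cN(u,u,u)\|_Y^2+Z^{-14})$. By Lemma \ref{lem:XY}(a,b), the first term has mean square $X$ and $S$ norms $\lap A$. It\^o's isometry and Gr\"onwall's lemma give $\sup_{I_j}\E\|w\|^2\lap A$. Lemma \ref{lem:XY}(b,c) then gives $\E\|w\|_X^2\lap A$. Insert \eqref{eq:NY} and absorb the term $\lambda^2\E\|w\|_X^2$. Both bounds follow.
\end{proof}

So far the increment over a unit distance is only known to be of size $\lambda j^{-1/2}$, which is not summable. The next lemma provides the second factor $j^{-1/2}$. Define
\[
Q(v_1,v_2,v_3,v_4)=\int_{I_j}\langle\cN(v_1,v_2,v_3),v_4\rangle\dd z=Q^\sharp+Q^\flat .
\]
Let $j'=\max(j-L,0)$. For $v\in\mathcal V_j$, set $v'=u^{j'}$ if $v=u$, and $v'=u^{n\wedge j'}$ if $v=u^n$.

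\begin{lemma}\label{lem:flux}
For $v_1,\dots,v_4\in\mathcal V_j$,
\[
\E\big|Q(v_1,\dots,v_4)-Q^\flat(u^0,\dots,u^0)-Q^\sharp(v_1',\dots,v_4')\big|\lap\frac{(|\lambda|+\Lambda)(1+\Lambda)}{j+1}.
\]
\end{lemma}

\begin{proof}
We make three substitutions, each one argument at a time.

First, replace $u$ by $u^j$ in $Q$. By symmetry and Lemma \ref{lem:XY}(b), each error is $\lesssim\|w\|_X\|\cN(\cdot,\cdot,\cdot)\|_Y$ with arguments in $\mathcal V_j$. By Lemma \ref{lem:unit}, its mean is $\lap|\lambda|(1+\Lambda)^2/(j+1)$.

Second, replace $u^n$ by $u^0$ in $Q^\flat$. By \eqref{eq:flat4}, each error is bounded by products of two norms of $\cC$, one of which has the argument $u^n-u^0$. By Lemma \ref{lem:tele}, its mean is $\lap\Lambda(1+\Lambda)/(j+1)$.

Third, replace $u^n$ by $u^{j'}$ in $Q^\sharp$ whenever $n>j'$. By \eqref{eq:linX},
\[
\E\|u^n-u^{j'}\|_X^2\lap\Lambda^2(n-j')/n\lap\Lambda^2/(j+1).
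\]
By symmetry and Lemmas \ref{lem:XY}(b) and \ref{lem:tele}, each error again has mean $\lap\Lambda(1+\Lambda)/(j+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Let $i\le j$. The linear terms of \eqref{eq:u} preserve the distance between $u$ and $u^i$. Hence
\[
\partial_z\|u-u^i\|^2=-2\lambda\operatorname{Im}\langle\cN(u,u,u)+\cR,u-u^i\rangle .
\]
Integrate over $I_j$, and apply Lemma \ref{lem:flux} to $Q(u,u,u,u)$ and to $Q(u,u,u,u^i)$. The two terms $Q^\flat(u^0,\dots,u^0)$ cancel. The term with $\cR$ is bounded using \eqref{eq:R} and $\|u-u^i\|\le\|w\|+\|u^j-u^i\|$. We obtain
\begin{equation}\label{eq:incr}
\Big[\|u-u^i\|^2\Big]_{z=j}^{z=j+1}=\lambda\zeta_{ij}+\lambda r_{ij},\qquad\E|r_{ij}|\lap\frac{(|\lambda|+\Lambda)(1+\Lambda)}{j+1},
\end{equation}
where $\zeta_{ij}=-2\operatorname{Im}Q^\sharp(u^{j'},u^{j'},u^{j'},u^{j'}-u^{i\wedge j'})$.

If $j<L$, then $\zeta_{ij}=0$. If $j\ge L$, all four arguments are linear solutions on $z\ge j-L$ with $\cF_{j'}$-measurable data. The last assertion of Proposition \ref{prop:multi} gives
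\begin{equation}\label{eq:cond}
|\E[\zeta_{ij}\,|\,\cF_{j'}]|\lesssim Z^{-2}\|u^{j'}-u^{i\wedge j'}\|,
\end{equation}
and the right side has mean $\lesssim Z^{-2}\Lambda$.

Take expectations in \eqref{eq:incr} and sum. Since $\sum_{m=i}^{j-1}(m+1)^{-1}\lesssim\ell(j-i)/j$, we find
\[
\Lambda^2\le\epsilon(\epsilon+\Lambda)(1+\Lambda),\qquad\epsilon=C|\lambda|\ell^C\le\tfrac14 .
\]
This implies $\frac34\Lambda^2\le\epsilon^2+2\epsilon\Lambda$, and therefore $\Lambda\lap|\lambda|$.

We now bring the supremum inside the expectation. Let $e_*=\max_{j\le Z}\|u(j)-u^0(j)\|\le2$. Use \eqref{eq:incr} with $i=0$. The terms $\lambda r_{0j}$ and $\lambda\E[\zeta_{0j}|\cF_{j'}]$ contribute $\lap\lambda^2$ to $\E e_*^2$.

Along each residue class of $j$ modulo $L+1$, the variables $\zeta_{0j}-\E[\zeta_{0j}|\cF_{j'}]$ are martingale differences. Lemma \ref{lem:XY}(b) and \eqref{eq:linX} give
\[
\E[\zeta_{0j}^2|\cF_{j'}]\lap\|u(j')-u^0(j')\|^2A_j\le e_*^2A_j,\qquad A_j=\E\big[\|\cN^\sharp(u^{j'},u^{j'},u^{j'})\|_Y^2\,\big|\,\cF_{j'}\big]+Z^{-1}.
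\]
By Lemma \ref{lem:tele}, $\sum_j\E A_j\lap1$. The expected maximum of a martingale is at most a constant times the expectation of its conditional square function \cite{Bu}. The martingale terms therefore contribute at most
\[
C\ell^C|\lambda|\,\E\Big[e_*\Big(\sum_jA_j\Big)^{1/2}\Big]\lap|\lambda|(\E e_*^2)^{1/2}.
\]
Thus $\E e_*^2\lap\lambda^2+|\lambda|(\E e_*^2)^{1/2}$, and so $\E e_*^2\lap\lambda^2$. On $I_j$ we have $\|u-u^0\|\le e_*+\|w\|$. By Lemma \ref{lem:unit}, $\sum_j\E\sup_{I_j}\|w\|^2\lap\lambda^2$. This proves \eqref{eq:approx}.

Finally, $\|u\|_{L^4}^4-2=\langle\cN(u,u,u)+\cR,u\rangle$. Apply Lemma \ref{lem:flux} to $Q(u,u,u,u)$. By \eqref{eq:flat4} and Proposition \ref{prop:multi}, $\E|Q^\flat(u^0,\dots,u^0)|\lap1/(j+1)$. The mean of $Q^\sharp(u^{j'},\dots,u^{j'})$ is negligible if $j\ge L$. If $j<L$, it is $\lap1\lap1/(j+1)$. This proves \eqref{eq:scint}. \qed

\section{Convergence of moments and memory effect}\label{sec:gauss}

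We prove Theorem \ref{thm:gauss}. Fix finitely many parameters $(h_\alpha,y_\alpha,\Omega_\alpha,f_\alpha)$; constants may now depend on them. Let
\[
Z=\lceil2z\rceil,\qquad\omega_\alpha=1+\Omega_\alpha/(\kappa z^2),\qquad\kappa_\alpha=\kappa/\omega_\alpha .
\]
Errors that are small in $L^2(\Pm\times\dd x_0)$ do not affect convergence in law.

\subsection{Reduction to linear waves}

Rescaling the distance by $\omega^2$ turns \eqref{eq:NLS} into the case $\omega=1$, with parameters $\kappa/\omega^3$ and $\lambda/\omega$. By Theorem \ref{thm:approx}, used with $\kappa_0/2$, we may therefore replace each nonlinear wave by the linear one times a phase. These phases all equal $e^{2i\lambda z}(1+o(1))$. We drop them, since the limit will be circular. By conservation of mass, we may then assume that each $f_\alpha$ is a trigonometric polynomial.

Let $v_\alpha$ be the linear solution with data $f_\alpha$, diffraction coefficient $\kappa_\alpha$ and noise $B$. Changing the noise from $\omega_\alpha B$ to $B$ produces the mean square error $2(1-e^{-R(0)(\omega_\alpha-1)^2s/2})$ at distance $s\le Z$. This is $o(1)$. Over the short distance $h_\alpha/(\kappa z)$, we may use the free propagator, with a mean square error $O(1/z)$. By \eqref{eq:walk}, $\E\|\nabla v_\alpha\|^2\lesssim z$ and $\E\|\Delta v_\alpha\|^2\lesssim z^2$ on $[0,Z]$.

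It thus suffices to study $\varphi_\alpha(D/\sqrt z)v_\alpha(z)$ at $x_0$, where $D=-i\nabla$ and $\varphi_\alpha(k)=e^{iy_\alpha\cdot k-ih_\alpha|k|^2}$. The bound on the gradient allows us to multiply $\varphi_\alpha$ by a smooth cutoff, which we remove after the limit. So let $\varphi_\alpha\in C_c^\infty(\mathbb R^2)$.

Since $|\kappa_\alpha-\kappa|\lesssim z^{-2}$, Duhamel's formula gives
\begin{equation}\label{eq:window}
\E\|v_\alpha(s)-U(s,s-\sqrt z)v_\alpha(s-\sqrt z)\|^2\lesssim z^{-1},\qquad\sqrt z\le s\le z .
\end{equation}
We set $g_\alpha=U(z,z-\sqrt z)v_\alpha(z-\sqrt z)$ and $A_\alpha=\varphi_\alpha(D/\sqrt z)g_\alpha$. The results of section \ref{sec:lin} apply to the $g_\alpha$ conditionally on $\cF_{z-\sqrt z}$, at distance $\sqrt z$.

\subsection{Gaussian summation rule}

The mode $B_0$ multiplies all $g_\alpha$ by a common independent phase, which is Gaussian with variance $\hat R_0\sqrt z$. Also $\|A_\alpha\|_{L^\infty}\lesssim\sqrt z$. Moments with unequal numbers of factors $A$ and $\bar A$ therefore tend to zero. For the other moments, we claim that
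\begin{equation}\label{eq:wick}
\E\int_\T\prod_{j=1}^nA_{\alpha_j}\overline{A_{\beta_j}}\,\dd x=\sum_\pi\E\prod_{j=1}^n\langle A_{\alpha_j},A_{\beta_{\pi(j)}}\rangle+o(1).
\end{equation}
The left side is a sum over $O(z^{2n})$ indices $(k,k')$ with $\sum k_j=\sum k_j'$. By \eqref{eq:pair}, those with $\dist>L$ are negligible. The others form the union over $\pi$ of the sets $E_\pi=\{\max_j|k_j-k'_{\pi(j)}|\le L\}$.

If $(k,k')$ lies in two of these sets, then two of the $k_j$ are within $2L$ of each other, and so are two of the $k_j'$. Using $2|xy|\le|x|^2+|y|^2$ and \eqref{eq:l4}, such terms contribute $\lap z^{-1/2}$ in absolute value. We may thus sum over each $E_\pi$ separately. That sum equals
\[
\sum_{|p_j|\le L,\ \sum p_j=0}\E\prod_j\chi_{A_{\alpha_j},A_{\beta_{\pi(j)}}}(p_j,0).
\]
All factors are bounded. By \eqref{eq:psi}, a factor with $p_j\ne0$ has $L^2(\Pm)$ norm $\lap z^{-1/4}$. Here we use that $\|\varphi_\alpha((\cdot+p)/\sqrt z)\|_A\lesssim1$. Only $p=0$ survives in the limit, which proves \eqref{eq:wick}.

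\subsection{Frequency correlations}

It remains to show that $\langle A_\alpha,A_\beta\rangle$ has a deterministic limit. Let $\varphi=\varphi_\alpha\overline{\varphi_\beta}$ and $\theta=z^2(\kappa_\beta-\kappa_\alpha)$, so that $\theta\to\Omega_\alpha-\Omega_\beta$. For $0\le s\le z$ and $k\in\mathbb R^2$, define
\[
\Psi_s(k)=\E\Big[\varphi\big(k+z^{-1/2}\mathsf K_{z-s}\big)\exp\Big(\frac{i\theta}z\int_0^{z-s}|k+z^{-1/2}\mathsf K_t|^2\dd t\Big)\Big].
\]
All moments of $z^{-1/2}\sup_{t\le z}|\mathsf K_t|$ are bounded. Differentiating under the expectation shows that the $\Psi_s$ form a bounded set of Schwartz functions.

By the formulas of It\^o and Feynman-Kac, the process
\[
\mathsf M_s=\sum_k\Psi_s(k/\sqrt z)\,\hat v_\alpha(s,k)\overline{\hat v_\beta(s,k)}
\]
is a martingale, with
\[
\dd\mathsf M_s=i\sum_{q\ne0}\hat R_q^{1/2}\,\dd B_q\sum_k\Big[\Psi_s\Big(\frac{k+q}{\sqrt z}\Big)-\Psi_s\Big(\frac k{\sqrt z}\Big)\Big]\hat v_\alpha(s,k)\overline{\hat v_\beta(s,k+q)} .
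\]
The weight in brackets has norm $\|\cdot\|_A\lesssim|q|/\sqrt z$. By \eqref{eq:window} and \eqref{eq:psi}, the inner sum has mean square $\lap|q|^2z^{-3/2}$ for $s\ge\sqrt z$. It is always $\lesssim|q|/\sqrt z$. Hence $\E|\mathsf M_z-\mathsf M_0|^2\lap z^{-1/2}$.

By \eqref{eq:window}, $\langle A_\alpha,A_\beta\rangle=\mathsf M_z+o(1)$ in $L^2(\Pm)$. By Donsker's theorem,
\[
\mathsf M_0\to\langle f_\alpha,f_\beta\rangle\,\E\Big[\varphi(W_1)e^{i(\Omega_\alpha-\Omega_\beta)\int_0^1|W_s|^2\dd s}\Big].
\]
Together with \eqref{eq:wick}, this shows that all moments of $(A_\alpha(x_0))_\alpha$ converge to those of a circular Gaussian vector. Such a vector is determined by its moments. Removing the cutoff gives \eqref{eq:cov} and proves Theorem \ref{thm:gauss}. \qed

\begin{proof}[Proof of Corollary \ref{cor:ray}]
Subtracting a constant, we may assume that $\int_0^\infty F(s)e^{-s}\dd s=0$. By translation invariance of $\dd x$ and Jensen's inequality, for every $r>0$,
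\[
\E\Big|\int_\T F(|u(z,x)|^2)\dd x\Big|^2\le\E\Big|\frac1{\pi r^2}\int_{|y|<r}F\big(|\upsilon_z(0,y;0,f)|^2\big)\dd y\Big|^2 .
\]
By Theorem \ref{thm:gauss} and dominated convergence, the right side converges to the same expression for $\upsilon$. The covariance $e^{-y\cdot\Sigma y/2}$ of $\upsilon$ tends to $0$ at infinity. That expression therefore tends to $0$ as $r\to\infty$.
\end{proof}

\appendix
\section{Appendix}

We prove Lemma \ref{lem:XY}. Theorem 1.1 of \cite{HK} states that for every finite set $E\subset\Zm^2$ with $\#E\ge3$,
\[
\|e^{it\Delta}P_Eg\|_{L^4([0,2\pi]\times\T)}\lesssim(\log\#E)^{1/4}\|g\|,
\]
where $P_E$ is the Fourier projection on $E$. By periodicity in $t$, uniformly in $\kappa\ge\kappa_0$,
\begin{equation}\label{eq:stri}
\|e^{i\kappa z\Delta}Pg\|_{L^4(I_j\times\T)}\lesssim\ell^{1/4}\|g\| .
\end{equation}

If $J$ is the left half of a dyadic interval, let $J'$ be the right half. The binary expansion of $z\in[j,j+1)$ gives
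\begin{equation}\label{eq:bin}
\tilde v(z)=\tilde v(j)+\sum_{J\text{ left half}}1_{J'}(z)\big(\tilde v(z_+)-\tilde v(z_-)\big)+r(z).
\end{equation}
Here $r(z)$ is the increment of $\tilde v$ inside the interval of length $\delta$ that contains $z$. Thus $\|r\|_{L^p(I_j;L^2)}\le\delta^{1/p}\|v\|_X$ for $2\le p\le\infty$.

(a) There are $O(\ell)$ dyadic levels, and at each level the intervals $J'$ are disjoint. By \eqref{eq:stri}, each level of \eqref{eq:bin} contributes $\lesssim\ell^{1/4}\|v\|_X$ to $\|v\|_S$. By Bernstein's inequality, $r$ contributes $\lesssim(1+N^{1/2}\delta^{1/4})\|v\|_X$. This gives the first bound.

The dual of \eqref{eq:stri} reads $\|\int_JP\tilde G\|\lesssim\ell^{1/4}\|G\|_{L^{4/3}(J\times\T)}$. Square this and sum over $J$, level by level, using $2\ge4/3$. We get
\[
\|PG\|_Y\lap\|G\|_{L^{4/3}(I_j\times\T)}+\delta^{1/2}\|PG\|_{L^2(I_j\times\T)}.
\]
Take $G=Pv_1\overline{Pv_2}Pv_3$. H\"older's inequality bounds the first term. Bernstein's inequality and $\delta^{1/2}N^2\le1$ bound the second. The two remaining terms of $\cN$ are bounded in $L^2(I_j\times\T)$ by $\prod_m\sup\|v_m\|$, so (b) applies to them.

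(b) The first bound follows from \eqref{eq:bin} and the Cauchy-Schwarz inequality. The others follow from $\sup_{z\in J}\|\int_{z_-}^z\tilde G\|^2\le|J|\int_J\|G\|^2$.

(c) The process $\tilde{\mathsf M}$ is a continuous $L^2(\T)$-valued martingale with scalar bracket $R(0)\int\|g\|^2\dd z$. Doob's inequality on each $J$ gives the first claim. If $\|g\|\le1$, the exponential inequality for Hilbert-valued martingales \cite{Pi} gives
\[
\Pm\Big(\sup_{z\in J}\|\tilde{\mathsf M}(z)-\tilde{\mathsf M}(z_-)\|>t|J|^{1/2}\Big)\le2e^{-ct^2}.
\]
There are $O(N^4)$ intervals, and $\sum_J|J|\lesssim\ell$. A union bound for $t\ge\ell$ gives the remaining claims. \qed

\end{document}
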